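\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Existence and classification of traveling waves]{Existence and classification of asymptotic traveling waves for the focusing NLS with an external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

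\begin{abstract}
We determine which traveling waves of the $3d$ focusing cubic NLS are the asymptotic state of a solution to the equation with an external potential, for a class of potentials that includes the inverse-square and Coulomb potentials. For sufficiently short-range potentials every wave with nonzero velocity occurs, and the solutions converging to it form exactly one one-parameter family. For long-range potentials the same holds once the straight line is replaced by a Newtonian trajectory. Our decay hypothesis is optimal, and no rate of convergence is assumed in the classification.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_t u=-\Delta u+Vu-|u|^2u,\qquad x\in\R^3,
\end{equation}
with a real potential $V$. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and let $Q_\alpha(x)=\alpha Q(\alpha x)$. When $V=0$, each $\alpha>0$ and $\xi\in\R^3$ give a traveling wave
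\[
W_0(t,x)=e^{i[\alpha^2t+x\cdot\xi-|\xi|^2t]}Q_\alpha(x-2t\xi).
\]
We ask when \eqref{NLS} has a solution satisfying
\begin{equation}\label{conv}
\lim_{t\to\infty}\|u(t)-W_0(t)\|_{H^1}=0,
\end{equation}
and how many such solutions there are. We identify solutions that agree for large $t$.

We make no sign or repulsivity assumption. Locally, we require that
\begin{equation}\label{H0}\tag{H0}
V=\kappa|x|^{-2}+V_*,\qquad \kappa>-\tfrac14,\qquad V_*\in L^s+L^\infty\ \text{ for some } s>\tfrac32.
\end{equation}
At infinity we compare $V$ with a real function $U\in C^2(\R^3)$ that tends to zero. Our main hypothesis is that for some positive nonincreasing $\sigma$ and all large $|x|$,
\begin{equation}\label{H1}\tag{H1}
|V-U|+|\nabla^2U|\le\sigma(|x|),\qquad \int^\infty r\sigma(r)\,dr<\infty.
\end{equation}
Some results need only that for some positive nonincreasing $\omega$ and all large $|x|$,
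\begin{equation}\label{H2}\tag{H2}
|V-U|+|\nabla U|+|\nabla^2U|\le\omega(|x|),\qquad\int^\infty\omega(r)\,dr<\infty.
\end{equation}
Note that \eqref{H1} implies \eqref{H2} with $\omega(r)=\sigma(r)+\int_r^\infty\sigma$. Below, $\lambda>0$ is the unstable eigenvalue of the linearization around $Q$ (see Lemma~\ref{L:spec}).

\begin{theorem}\label{T1}
Let $V\not\equiv0$ satisfy \eqref{H0} and \eqref{H1}, and let $\alpha>0$ and $\xi\in\R^3$. Then \eqref{NLS} has a solution satisfying \eqref{conv} if and only if $\xi\ne0$ and
\begin{equation}\label{crit}
\lim_{T\to\infty}\int_1^T\!\!\int_t^\infty\nabla U(2s\xi)\,ds\,dt\quad\text{exists.}
\end{equation}
In this case the solutions satisfying \eqref{conv} are exactly the members of a family $\{u_\theta\}_{\theta\in\R}$, and for each $\theta,\theta'$,
\begin{equation}\label{family}
\|u_\theta(t)-u_{\theta'}(t)\|_{L^2}\sim|\theta-\theta'|e^{-\alpha^2\lambda t}\qtq{for large}t.
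\end{equation}
\end{theorem}

With $\sigma$ as in \eqref{H1}, condition \eqref{crit} holds for every $\xi\neq0$ if $|V|\le\sigma(|x|)$ for large $|x|$ (take $U=0$). It also holds if $V\to0$ and $|\nabla V|\le\sigma(|x|)$ for large $|x|$ (obtain $U$ by mollifying $V$). For radial $V$ and $U$, it says that $\int^\infty V(r)\,dr$ converges. In particular, let
\[
V(x)=c|x|^{-\mu},\qquad c\ne0,\quad 0<\mu\le2,\quad\text{with } c>-\tfrac14\text{ if }\mu=2.
\]
\emph{Then a solution satisfying \eqref{conv} exists if and only if $\xi\neq0$ and $\mu>1$.}

When \eqref{crit} fails, the wave has to be modified. For $p=(\gamma,X,\eta,\beta)\in\R\times\R^3\times\R^3\times(0,\infty)$, set
\[
[\T_pf](x)=e^{i\gamma+i\eta\cdot(x-X)}f(x-X),\qquad S_p=\T_pQ_\beta.
\]
A \emph{classical path} with parameters $(\alpha,\xi)$ is a solution $p_*(t)$, defined for large $t$, of
\[
\dot X=2\eta,\quad\dot\eta=-\nabla U(X),\quad\dot\gamma=\alpha^2+|\eta|^2-U(X),\quad\beta=\alpha,\quad\lim_{t\to\infty}\eta(t)=\xi.
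\]

\begin{theorem}\label{T2}
Let $V$ satisfy \eqref{H0} and \eqref{H1}, and let $\alpha>0$ and $\xi\ne0$.

(i) Let $p_*$ be a classical path with parameters $(\alpha,\xi)$. The solutions of \eqref{NLS} with $\|u(t)-S_{p_*(t)}\|_{H^1}\to0$ as $t\to\infty$ are exactly the members of a family $\{u_\theta\}_{\theta\in\R}$ obeying \eqref{family}. For some $c>0$ and all large $t$,
\begin{equation}\label{rate}
\|u_\theta(t)-S_{p_*(t)}\|_{H^1}\lesssim_\theta e^{-ct}+\int_{ct}^\infty r\sigma(r)\,dr.
\end{equation}

(ii) Conversely, suppose that a solution satisfies
\begin{equation}\label{orbit}
\lim_{t\to\infty}\|u(t)-S_{(\gamma(t),X(t),\xi,\alpha)}\|_{H^1}=0
\end{equation}
for some functions $\gamma$ and $X$. Then $u$ belongs to one of the families in (i).
\end{theorem}

The integral condition in \eqref{H1} cannot be weakened, although \eqref{H2} suffices for convergence modulo phase and translation.

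\begin{theorem}\label{T3}
Let $\alpha>0$ and $\xi\neq0$.

(i) Let $\sigma$ be positive and nonincreasing, with $\int^\infty r\sigma(r)\,dr=\infty$. Then there is a bounded potential with $0\le V(x)\le\sigma(|x|)$ for which no solution satisfies \eqref{conv}.

(ii) If $V$ satisfies \eqref{H0} and \eqref{H2}, then some solution satisfies \eqref{orbit} with $|X(t)|\to\infty$.
\end{theorem}

\smallskip
\emph{Context and motivation.}
\smallskip

Our starting point is a theorem of Baker, Li, and Murphy \cite{BLM}. They construct a solution satisfying \eqref{conv} when $V\in C^1$ is nonnegative and repulsive, $V$ and $\nabla V$ decay faster than every exponential, and
\[
\alpha>\max\Bigl\{1,\ \frac{C\|\nabla V\|_{L^4}}{\delta|\xi|},\ \frac{\delta|\xi|}{\lambda}\Bigr\}
\]
for some $\delta>0$ below the decay rate of $Q$ and of the unstable eigenfunctions. They leave the inverse-square potential as an open problem. Theorem~\ref{T1} removes the restriction on the parameters, solves that problem, and identifies all of the solutions. For the potentials of \cite{BLM}, \eqref{rate} again gives exponential convergence, although we do not track the exponent.

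The interest of such solutions comes from the threshold for scattering. The conserved mass and energy are
\[
M(u)=\int|u|^2,\qquad E(u)=\int\tfrac12|\nabla u|^2+\tfrac12V|u|^2-\tfrac14|u|^4,
\]
and we write $E_0$ for the energy with $V=0$. For several classes of repulsive potentials, including the inverse-square potential, solutions with $M(u)E(u)\le M(Q)E_0(Q)$ obey a dichotomy between scattering and blowup (possibly in infinite time); see \cite{Hong,KMVZ,MMZ,AMW}. The next result extends the corollary in \cite{BLM} and shows that the dichotomy fails at every higher level.

\begin{corollary}
Let $V$ satisfy \eqref{H0} and \eqref{H2}. For each $L>M(Q)E_0(Q)$, there is a forward-global, $H^1$-bounded solution with $M(u)E(u)=L$ that does not scatter as $t\to\infty$.
\end{corollary}

\begin{proof}
Take $u$ from Theorem~\ref{T3}(ii) with $\alpha=1$. Since $|X(t)|\to\infty$, the conservation laws give $M(u)E(u)=M(Q)E_0(Q)+\frac12|\xi|^2M(Q)^2$. This equals $L$ for a suitable $\xi\neq0$. As $\|u(t)\|_{L^4}\to\|Q\|_{L^4}$, the solution cannot approach a free wave in $H^1$.
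\end{proof}

\smallskip
\emph{Outline of the proof.}
\smallskip

Write $u=\T_p[Q_\beta+z]$. The Lyapunov functional of \cite{BLM} contains the momentum, which is not conserved. Absorbing the resulting error requires fast exponential decay of $z$, and this is the main source of the restrictions there. Localizing the momentum as in \cite{MM,CMM} reduces the error to $O(t^{-1}\|z\|_{H^1}^2)$, but one still needs a rate of decay in advance.

We prove an estimate that needs no rate. Let $Z_0$ and $Z_1$ be the suprema in time of $\|z\|_{L^2}$ and $\|z\|_{H^1}$, and let $I$ be the $L^2_t$ norm of a local $H^1$ norm of $z$ near the soliton. Up to data and source terms, we show that
\[
Z_0^2\le o(1)I^2,\qquad Z_1^2\lesssim Z_0^2+I^2,\qquad I^2\lesssim Z_0Z_1+o(1)Z_1^2.
\]
Together these bound $Z_1$ and $I$.

The first inequality uses a quadratic form $N$ that is conserved by the linearized flow and equals the mass plus a correction localized at the soliton. In physical terms, $N$ is the number of Bogoliubov quasi-particles. Since a real potential conserves mass, $N$ is insensitive to the size of $V$ away from the soliton. The second inequality is conservation of energy.

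The third is a Morawetz estimate whose weight is convex in space-time and spatially constant near the origin, in the spirit of Graf's vector field \cite{Graf}. It therefore uses no spectral information on $-\Delta+V$. The price is a term that measures the force exerted by $z$ on the soliton. To control it, we also center the weight at two points ahead of the soliton. This bounds $\nabla z$ outside a thin tube around the line of motion, and a thin tube contributes little to the force. Weights with two centers have been used for a single trapped ray in \cite{Laf}.

Given this estimate, existence follows from the shooting argument of \cite{CMM}, as in \cite{BLM}. The classification follows by applying $N$ to the difference of two solutions.

\smallskip
\emph{Related work and followup questions.}
\smallskip

Naumkin and Rapha\"el \cite{NR} constructed solitons escaping along Newtonian trajectories for mass-subcritical equations, with smooth radial potentials having monotone tails. Their result is the closest predecessor of the existence part of Theorem~\ref{T2}. They also treat parabolic trajectories, which we do not. See \cite{FGJS} for Newton's law on long finite time intervals, \cite{CM} for soliton-potential interaction in the stable case, and \cite{Lan} for the exterior of an obstacle.

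For $V=0$, the family $u_\theta$ is due to Duyckaerts and Roudenko \cite{DR}; their argument uses conservation of momentum. For multi-solitons, where momentum is likewise exchanged, families of this type were built in \cite{Combet}, and uniqueness was proved in \cite{CF} under a polynomial rate of convergence.

Unlike \cite{BLM}, we use the dispersive estimate for the linearization around $Q$. Its spectral hypotheses have been verified in the literature, in part with computer assistance; see Lemma~\ref{L:spec}. We do not treat the behavior of $u_\theta$ backward in time, or the case of several solitons.

\smallskip
\emph{Outline of the paper.}
\begin{itemize}
\item Section~\ref{S:prelim} contains the linear theory and the construction of $N$.
\item Section~\ref{S:mod} sets up the modulation equations.
\item Section~\ref{S:boot} proves the main estimate, Proposition~\ref{P:main}.
\item Section~\ref{S:con} constructs the solutions and estimates their differences.
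\item Section~\ref{S:proof} deduces the three theorems.
\end{itemize}

\section{Notation and preliminaries}\label{S:prelim}

The hypotheses are invariant under the scaling of \eqref{NLS}, so we take $\alpha=1$ from now on. Unless stated otherwise, $\xi\ne0$, and \eqref{H0} and \eqref{H2} hold. If \eqref{H1} is not assumed, we set $\sigma=\omega$. The bounds on $V$ and $U$ are taken to hold for $|x|\ge R_0$. Implicit constants may depend on $V$, $U$, and $\xi$. We write $e=\xi/|\xi|$, $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\langle f,g\rangle=\Re\int f\bar g$.

By the Hardy and Sobolev inequalities, \eqref{H0} gives
\begin{equation}\label{form}
\int|V||f||g|\lesssim\|f\|_{H^1}\|g\|_{H^1},\qquad\int|\nabla f|^2+V|f|^2\ge c\|f\|_{H^1}^2-C\|f\|_{L^2}^2.
\end{equation}
The following is the standard local theory \cite{Caz,OSY}, based on the Strichartz estimates for $-\Delta+\kappa|x|^{-2}$ from \cite{BPST}.

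\begin{proposition}\label{P:lwp}
Equation \eqref{NLS} is locally well-posed in $H^1$. Solutions conserve $M$ and $E$, and they extend as long as the $H^1$ norm stays bounded. Uniqueness holds among distributional solutions in $L_t^\infty H^1$. On an interval of length at most one, two solutions satisfy
\begin{equation}\label{diffS}
\|u_1-u_2\|_{L^{8/3}_tL^4_x}\lesssim\|u_1-u_2\|_{L^\infty_tL^2_x},
\end{equation}
with a constant that depends on their $L^\infty_tH^1$ norms.
\end{proposition}

We next introduce the real-linear operators
\[
L_\beta f=-\Delta f+\beta^2f-2Q_\beta^2f-Q_\beta^2\bar f,\qquad\cL=-iL_1=\cL_0+B,\qquad\cL_0=-i(1-\Delta).
\]
Let $\Phi_1^\beta,\dots,\Phi_8^\beta$ denote $iQ_\beta$, $\partial_jQ_\beta$, $iy_jQ_\beta$, and $\partial_\beta Q_\beta$. Their span is invariant under $iL_\beta$. The matrix $\langle i\Phi_j^\beta,\Phi_k^\beta\rangle$ is invertible, because $\partial_\beta M(Q_\beta)\neq0$.

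\begin{lemma}\label{L:spec}
The spectrum of $\cL$ consists of $\{is:|s|\ge1\}$, the eigenvalue $0$ with generalized eigenspace spanned by the $\Phi^1_k$, and two simple eigenvalues $\pm\lambda$. The corresponding eigenfunctions $Y^\pm$ are radial, decay exponentially with their derivatives, and can be normalized so that $\langle iY^-,Y^+\rangle=1$. Let $P$ be the projection onto
\[
\{f:\langle if,\Phi_k^1\rangle=\langle if,Y^\pm\rangle=0\}
\]
along the span of these ten functions. Then
\begin{equation}\label{disp}
\|e^{t\cL}P\|_{L^2\to L^2}\lesssim1,\qquad\|e^{t\cL}P\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}.
\end{equation}
\end{lemma}

For the real eigenvalues, see \cite{Wei,Sch,DR}. The bounds \eqref{disp} are proved in \cite{Sch} and \cite[Theorems 1 and 2]{ES}, provided there are no embedded eigenvalues and the thresholds $\pm i$ are neither eigenvalues nor resonances. By \cite{Sch}, the threshold condition and the absence of other discrete eigenvalues follow from the gap property of the scalar linearized operators, which is proved in \cite{CHS,LY1}. Embedded eigenvalues are excluded in \cite{LY2} and in \cite{Kim}; see also \cite{MS}.

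Fix $0<\delta\le\frac1{10}$ such that $Y^\pm$, $\Phi_k^\beta$, and their first two derivatives (in $y$ and $\beta$) are $O(e^{-5\delta|y|})$ for $|\beta-1|\le\frac12$. Set
\[
\psi(y)=e^{-\delta\langle y\rangle}.
\]
The projection $P$ is bounded in the norm $\|\psi f\|_{L^2}$. Both $P$ and $\cL$ commute with $y\mapsto-y$.

\begin{lemma}\label{L:N}
There is a symmetric operator $K$ on $L^2$ with
\begin{equation}\label{Kbd}
\|\psi^{-2}Kf\|_{H^1\cap L^\infty}\lesssim\|\psi f\|_{L^2}
\end{equation}
such that $N(f):=\|f\|_{L^2}^2+\langle Kf,f\rangle$ satisfies $N(f)\sim\|Pf\|_{L^2}^2$. Moreover,
\begin{equation}\label{Ncons}
\langle\cL f,f+Kf\rangle=0\qtq{for}f\in H^1.
\end{equation}
\end{lemma}

\begin{proof}
For real $s$, let $\cG_0(s)=(s-\cL_0)^{-1}$ and $\cG(s)=(s-\cL|_{\operatorname{Ran}P})^{-1}P$. By \eqref{disp}, $\|\cG(s)\|_{L^2\to L^2}\lesssim|s|^{-1}$. Since $0$ is not in the spectrum of the restriction, $\cG(s)$ is uniformly bounded. Define
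\[
N(f)=\lim_{n\to\infty}\frac1\pi\int_{-n}^n\langle i\cG(s)f,f\rangle\,ds.
\]
The resolvent identity gives $\cG=\cG_0P+\cG_0B(P+\cG B)\cG_0$. Also,
\[
\frac i\pi\int_{-n}^n\cG_0(s)\,ds=\frac2\pi\arctan\frac n{1-\Delta}\to1\quad\text{strongly.}
\]
Hence $N$ has the stated form, with $K$ the symmetric part of
\[
(P-1)+\frac i\pi\int_\R\cG_0B(P+\cG B)\cG_0\,ds.
\]
The operator $\cG_0(s)$ is convolution with $-ie^{-\varkappa|y|}/(4\pi|y|)$, where $\varkappa=\sqrt{1-is}$ satisfies $\Re\varkappa\ge\langle s\rangle^{1/2}/\sqrt2$ and $\Re\varkappa\ge1$. By Young's inequality, with any of the weights $\psi^j$, $|j|\le2$, it has norm $O(\langle s\rangle^{-1})$ on $L^2$ and norm $O(\langle s\rangle^{-1/4})$ from $L^2$ to $H^1\cap L^\infty$. The same is true of its adjoint. As $|Bf|\lesssim\psi^{10}|f|$, the integral converges absolutely and \eqref{Kbd} follows.

The group $e^{t\cL}$ commutes with $\cG(s)$ and preserves the form $\langle i\,\cdot,\cdot\rangle$. It therefore preserves $N$, which gives \eqref{Ncons} for $f\in H^2$, and then for $f\in H^1$ by density. The ranges of $P$ and $1-P$ are orthogonal for this form, so $N(f)=N(Pf)$. Finally, \eqref{disp} and density give $\|\psi e^{t\cL}Pf\|_{L^2}\to0$ as $t\to\infty$. Thus
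\[
N(f)=\lim_{t\to\infty}\|e^{t\cL}Pf\|_{L^2}^2\sim\|Pf\|_{L^2}^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:smooth}
Let $\partial_tf=\cL f+F_1+F_2$ on $[T,T^*]$, where $F_1$ is supported in $\{|y|\ge R\}$ and $R\ge1$. Then
\[
\|\psi Pf\|_{L^2_{t,y}}\lesssim\|f(T)\|_{L^2}+R^{-1}\|F_1\|_{L^1_yL^2_t}+\|F_2\|_{L^2_tL^{6/5}_y}.
\]
\end{lemma}

\begin{proof}
Let $f_0$ solve the same problem with $\cL_0$ in place of $\cL$. Then
\[
Pf(t)=Pf_0(t)+\int_T^te^{(t-s)\cL}PBf_0(s)\,ds.
\]
By \eqref{disp}, $\|\psi e^{t\cL}PB\psi^{-1}\|_{L^2\to L^2}\lesssim\langle t\rangle^{-3/2}$, so it suffices to bound $\|\psi f_0\|_{L^2_{t,y}}$. The endpoint Strichartz estimate \cite{KT} handles $f(T)$ and $F_2$. The free resolvent kernel is bounded by $1/(4\pi|y-\tilde y|)$ at all energies. By Plancherel in time, the contribution of $F_1$ at the point $y$ has $L^2_t$ norm at most
\[
\int\frac{\|F_1(\cdot,\tilde y)\|_{L^2_t}}{4\pi|y-\tilde y|}\,d\tilde y.
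\]
We conclude using $\|\psi(y)|y-\tilde y|^{-1}\|_{L^2_y}\lesssim R^{-1}$ for $|\tilde y|\ge R$.
\end{proof}

We measure the potential seen by the soliton through a regularization of $\sigma(|\xi|t)$. With $c_0=\frac14\min\{\lambda,\delta|\xi|\}$, let
\[
\nu(t)=\sup_{R_0/|\xi|\le s\le t}e^{-c_0(t-s)}\sigma(|\xi|s),\qquad\Sigma(t)=\|\nu\|_{L^2(t,\infty)},\qquad\Theta(t)=\int_t^\infty s\nu(s)\,ds.
\]
Then $\nu$ and $\Sigma$ are nonincreasing, while $e^{c_0t}\nu$ and $e^{c_0t}\Sigma$ are nondecreasing. For large $t$,
\begin{equation}\label{nu}
\sigma(|\xi|t)\le\nu(t)\lesssim\sigma(\tfrac12|\xi|t)+e^{-c_0t/2},\qquad\nu(t)\lesssim\Sigma(t)\lesssim\int_t^\infty\nu.
\end{equation}
Thus $\nu$ and $t\nu^2$ are integrable at infinity, and $\Theta$ is finite under \eqref{H1}.

The \emph{defect} $m=m[p]$ of a $C^1$ path $p$ has components
\[
m_1=\dot\gamma-\beta^2-|\eta|^2+U(X),\quad m_2=\dot X-2\eta,\quad m_3=\dot\eta+\nabla U(X),\quad m_4=\dot\beta.
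\]
We call $p$ \emph{outgoing} if $|\beta-1|+|\eta-\xi|+|X/t-2\xi|\le\frac12\min\{1,|\xi|\}$.

\begin{lemma}\label{L:ode}
Assume \eqref{H1}, and let $T$ be large.

(i) Let $p,\tilde p$ be outgoing on $[T,T^*]$. Suppose that $p-\tilde p$ vanishes at $T^*$, or tends to zero if $T^*=\infty$. Then
\[
|p(t)-\tilde p(t)|\lesssim\int_t^{T^*}(1+s-t)\bigl|m[p]-m[\tilde p]\bigr|\,ds.
\]

(ii) Let $p$ be outgoing on $[T,\infty)$, with $(\beta,\eta)\to(1,\xi)$ and $\int^\infty t|m[p]|\,dt<\infty$. Then $p-p_*\to0$ for some classical path $p_*$.
\end{lemma}

\begin{proof}
(i) Call the right-hand side $\Lambda(t)$; it is nonincreasing. We have $|\nabla U(X)-\nabla U(\tilde X)|\le\nu|X-\tilde X|$. Integrating twice gives
\[
|X-\tilde X|(t)\lesssim\Theta(T)\sup_{s\ge t}|X-\tilde X|(s)+\Lambda(t),
\]
so $|X-\tilde X|\lesssim\Lambda$. It follows that $|\eta-\tilde\eta|+|\beta-\tilde\beta|$ and its integral over $[t,T^*]$ are $O(\Lambda(t))$. Since $|U(X)-U(\tilde X)|\le\omega(|\xi|t)|X-\tilde X|$, the bound for $\gamma-\tilde\gamma$ follows too.

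(ii) For large $t$, solve
\[
Z(t)=-\int_t^\infty m_2\,ds+2\int_t^\infty(s-t)\bigl[m_3-\nabla U(X)+\nabla U(X-Z)\bigr]ds
\]
by contraction in the unit ball of $L^\infty$. Then $Z\to0$, and $X_*=X-Z$, $\eta_*=\frac12\dot X_*$ solve Newton's equations. The functions $\eta-\eta_*$ and $\beta-1$ tend to zero and are integrable. Hence $\dot\gamma-\dot\gamma_*$ is integrable, and we choose the constant in $\gamma_*$ so that $\gamma-\gamma_*\to0$.
\end{proof}

\section{Modulated solutions}\label{S:mod}

Suppose that $\|u-S_{\tilde p}\|_{H^1}$ is small, where $(\tilde\beta,\tilde\eta)$ is near $(1,\xi)$. Since the matrix $\langle i\Phi_j^\beta,\Phi_k^\beta\rangle$ is invertible, the Implicit Function Theorem gives a unique $p$ near $\tilde p$ such that
\begin{equation}\label{orth}
u=\T_p[Q_\beta+z],\qquad\langle iz,\Phi_k^\beta\rangle=0\quad(1\le k\le8).
\end{equation}
Moreover, $|p-\tilde p|+\|z\|_{H^1}\lesssim\|u-S_{\tilde p}\|_{H^1}$. By symmetry, the constants are uniform in $\tilde\gamma$ and $\tilde X$. If $u$ is a solution, then $u\in C^1_tH^{-1}$, so $p$ is $C^1$ in time.

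We say that a solution is \emph{$\eps$-close} on $[T,T^*]$ if $T\ge1/\eps$ and \eqref{orth} holds there with
\[
\|z\|_{H^1}+|\beta-1|+|\eta-\xi|+|X/t-2\xi|\le\eps.
\]
We write $o(1)$ for quantities that tend to zero with $\eps$, uniformly in $u$, $T$, and $T^*$.

Let $y=x-X(t)$ and $m=m[p]$, and set
\begin{align*}
\tilde V&=V(X+y)-U(X)-y\cdot\nabla U(X),\\
\cV&=\beta^2+m_1-\eta\cdot m_2+m_3\cdot y+\tilde V,\\
G_0&=(\cV-\beta^2+im_2\cdot\nabla)Q_\beta-im_4\partial_\beta Q_\beta,\\
G&=-2Q_\beta^2z-Q_\beta^2\bar z-2Q_\beta|z|^2-Q_\beta z^2+G_0.
\end{align*}
A direct computation shows that $z$ and $w=u-S_p=\T_pz$ satisfy
\begin{align}
(i\partial_t+\Delta)z&=(\cV+im_2\cdot\nabla-|z|^2)z+G,\label{zeq}\\
(i\partial_t+\Delta)w&=(V-|w|^2)w+\T_pG,\label{weq}
\end{align}
and that $\T_pG_0=E'(S_p)-i\partial_tS_p$. We also use \eqref{zeq} in the form
\begin{equation}\label{zeq2}
i\partial_tz=L_1z+\mathcal Hz+G_1,
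\end{equation}
where $\mathcal H=\cV-1+im_2\cdot\nabla-|z|^2$ and $G_1=G+2Q^2z+Q^2\bar z$. Finally, define
\[
\ell(t)^2=\int\frac{|\nabla z|^2}{\langle y\rangle^2}+\frac{|z|^2}{\langle y\rangle^4}\,dy,\qquad A^\pm(t)=\langle iz,Y^\mp\rangle.
\]
Note that $\|\psi z\|_{H^1}\lesssim\ell\lesssim\|z\|_{H^1}$.

\begin{proposition}\label{P:mod}
If $u$ is $\eps$-close and $\eps$ is small, then
\begin{gather}
\int\psi|\tilde V||f||g|\lesssim\nu\|f\|_{H^1}\|g\|_{H^1},\qquad\|\psi\tilde V\|_{L^{4/3}}+\|\psi\tilde V\|_{L^2(|x|\ge R_0)}\lesssim\nu,\label{Vt}\\
|m|\lesssim\ell^2+\nu,\qquad|\langle G_0,\Phi_k^\beta\rangle|\lesssim\ell^2+\nu^2,\label{mbd}\\
|\langle G_1,f\rangle|\lesssim(\eps\ell+\nu)\|\psi f\|_{H^1},\qquad\|\psi^{-1}G_1\|_{L^2(|x|\ge R_0)}\lesssim\eps\ell+\nu,\label{G1}\\
|\langle\mathcal Hz,f\rangle|\lesssim(\eps\ell+\nu)\|\psi^{-2}f\|_{H^1},\label{Hbd}\\
|\dot A^\pm\mp\lambda A^\pm|\lesssim\eps\ell+\nu,\qquad\|(1-P)z\|_{L^2}\lesssim|A^+|+|A^-|+\eps\|\psi z\|_{L^2}.\label{Abd}
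\end{gather}
\end{proposition}

\begin{proof}
For $|y|\le\frac12|\xi|t$, Taylor's formula gives $|\tilde V|\le\nu\langle y\rangle^2$. For other $y$ we have $\psi\lesssim\nu\psi^{1/2}$ and $|\tilde V|\le|V|+C\langle y\rangle$. Now \eqref{Vt} follows from \eqref{form} and the fact that $V$ is uniformly locally in $L^{4/3}$ and is bounded for $|x|\ge R_0$.

Next, differentiate \eqref{orth}. Since $\langle L_\beta z,\Phi_k^\beta\rangle=\langle iz,iL_\beta\Phi_k^\beta\rangle=0$, we obtain
\begin{equation}\label{modeq}
\begin{aligned}
\langle G_0,\Phi_k^\beta\rangle&=\langle2Q_\beta|z|^2+Q_\beta z^2+|z|^2z,\Phi_k^\beta\rangle\\
&\quad-\langle(\cV-\beta^2+im_2\cdot\nabla)z,\Phi_k^\beta\rangle-m_4\langle iz,\partial_\beta\Phi_k^\beta\rangle.
\end{aligned}
\end{equation}
The right-hand side is $O(\ell^2+|m|\ell+\nu\ell)$. The function $G_0-\tilde VQ_\beta$ is a real combination of the $i\Phi_k^\beta$, with coefficients that depend linearly and invertibly on $m$. This gives \eqref{mbd}. The bounds \eqref{G1} and \eqref{Hbd} follow from \eqref{Vt}, \eqref{mbd}, and Sobolev embedding. Pairing \eqref{zeq2} with $Y^\mp$ gives the first part of \eqref{Abd}. The second part holds because $\langle iz,\Phi_k^1\rangle=\langle iz,\Phi_k^1-\Phi_k^\beta\rangle$.
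\end{proof}

\section{Bootstrap argument}\label{S:boot}

The following estimate is the core of the paper.

\begin{proposition}\label{P:main}
There is $\eps_1>0$ with the following property. Let $u$ be $\eps_1$-close on $[T,T^*]$. Suppose that either $T^*<\infty$ and $z(T^*)\in\R Y^-$, or $T^*=\infty$ and $\|z(t)\|_{H^1}\to0$. Then on $[T,T^*]$,
\begin{gather}
\|z(t)\|_{H^1}+\|\ell\|_{L^2(t,T^*)}\lesssim e^{-\lambda(t-T)/2}|A^-(T)|+\Sigma(t),\label{main}\\
|\dot A^-+\lambda A^-|\le\tfrac12\lambda|A^-|+C\Sigma(t).\label{trans}
\end{gather}
If moreover \eqref{H1} holds, then
\begin{equation}\label{mint}
\int_t^{T^*}(1+s-t)|m|\,ds\lesssim e^{-\lambda(t-T)}|A^-(T)|^2+\Theta(t).
\end{equation}
\end{proposition}

We first consider an arbitrary $\eps$-close solution on a finite interval $[T,T^*]$. All time norms are taken over this interval. Set
\begin{gather*}
Z_0=\|z\|_{L^\infty_tL^2},\qquad Z_1=\|z\|_{L^\infty_tH^1},\qquad I=\|\ell\|_{L^2_t},\\
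D=\|z(T^*)\|_{H^1}+|A^-(T)|+\Sigma(T),\qquad\cE=Z_0Z_1+D^2+DI+o(1)(Z_1^2+I^2).
\end{gather*}
Integrating \eqref{Abd} backward for $A^+$ and forward for $A^-$, we find
\begin{equation}\label{Aint}
\|A^+\|_{L^2_t\cap L^\infty_t}\lesssim D+\eps I,\qquad\|A^-\|_{L^2_t\cap L^\infty_t}\lesssim|A^-(T)|+\Sigma(T)+\eps I.
\end{equation}

In the next two lemmas $R\ge1$ is a parameter, and $\eps$ is small depending on $R$. Constants that depend on $R$ are written $C_R$. Given $\rho\ge1$ and $y_*\in\{0,3Re,4Re\}$, define
\begin{gather*}
q=(\rho^2+|y-y_*|^2)^{1/2},\qquad h=q-\rho+(1+R^{-1})\,e\cdot(y-y_*),\\
\Omega_t=\{|y-y_*|\le c_Rt\},\qquad c_R=\frac{|\xi|}{4R}.
\end{gather*}
Let $\nabla^\perp$ denote the angular gradient about $y_*$, and let
\[
\mathcal F(t)=\int\nabla h\cdot\nabla(Q^2)\,(2|z|^2+\Re z^2)\,dy.
\]

\begin{lemma}\label{L:mor}
Uniformly in $\rho\ge1$,
\[
\int_T^{T^*}\!\!\int_{\Omega_t}\frac{|\nabla^\perp z|^2}q+\frac{\rho^2|\nabla z|^2}{q^3}+\frac{\rho^4|z|^2}{q^7}\,dy\,dt\lesssim\|\mathcal F\|_{L^1_t}+C_R\cE.
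\]
\end{lemma}

\begin{proof}
\emph{Step 1: the weight.} Let $g$ be smooth and convex, constant on $(-\infty,-4c_R]$, with $g(s)=s$ for $s\ge-2c_R$. Set $\phi(t,y)=t\,g(h(y)/t)$. The function $(t,s)\mapsto tg(s/t)$ is convex and nondecreasing in $s$, and $h$ is convex. Hence $\phi$ is convex in $(t,y)$.

On $\Omega_t$ we have $h\ge-2c_Rt$, so $\phi=h$ there. If $|x|\le c_Rt$, then $y-y_*=-2t\xi+\zeta$ with $|\zeta|\le\frac43c_Rt$. Then $h\le-8c_Rt+3|\zeta|\le-4c_Rt$, so
\begin{equation}\label{flat}
\nabla\phi=0\qtq{for}|x|\le c_Rt.
\end{equation}
Also, $|\partial_t\phi|+|\nabla\phi|+|\Delta\phi|\le C_R$ everywhere, and $|\nabla^k\phi|\le C_Rt^{1-k}$ outside $\Omega_t$ for $1\le k\le4$.

\emph{Step 2: the identity.} Let $F$ be the right-hand side of \eqref{zeq}, and put
\[
\mathcal M=\int\nabla\phi\cdot\Im(\bar z\nabla z)+\tfrac12\partial_t\phi\,|z|^2\,dy,\qquad\mathcal D=2\nabla\phi\cdot\nabla+\Delta\phi+i\partial_t\phi.
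\]
Then $|\mathcal M|\le C_RZ_0Z_1$, and the local mass and momentum identities give
\[
\dot{\mathcal M}=2\int\nabla^2_{t,y}\phi\,[\mathbf z,\mathbf z]-\tfrac12\int\Delta^2\phi\,|z|^2+\langle F,\mathcal Dz\rangle,\qquad\mathbf z=(\tfrac12z,-i\nabla z).
\]
Here the Hessian acts as a Hermitian form. The identity extends to $H^1$ solutions by truncation and mollification, since $V$ is bounded on the support of $\nabla\phi$.

The first integrand is nonnegative everywhere. On $\Omega_t$ it equals
\[
q^{-3}\bigl(|y-y_*|^2|\nabla^\perp z|^2+\rho^2|\nabla z|^2\bigr),
\]
and $-\Delta^2\phi=15\rho^4q^{-7}$ there. These two terms control the left-hand side of the lemma. Outside $\Omega_t$, the term with $\Delta^2\phi$ is at most $C_Rt^{-3}Z_0^2$. It remains to treat $\langle F,\mathcal Dz\rangle$.

\emph{Step 3: the potential and the soliton.} We have $\langle\cV z,\mathcal Dz\rangle=\int\cV\operatorname{div}(|z|^2\nabla\phi)$. Up to a function of time, $\cV=\dot\eta\cdot y+U+(V-U)$. Integrate by parts in the first two terms, and use \eqref{flat} and \eqref{H2}. This gives
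\[
|\langle(\cV+im_2\cdot\nabla)z,\mathcal Dz\rangle|\le C_R\bigl(|m|+\omega(c_Rt)\bigr)Z_1^2.
\]
By \eqref{mbd}, the time integral is at most $C_R\cE$.

By \eqref{G1} and \eqref{flat}, $|\langle G_1,\mathcal Dz\rangle|\le C_R(\eps\ell+\nu)\ell$. In the remaining part of $G$ we may replace $\phi$ by $h$, because $Q^2\psi^{-2}=o(1)$ outside $\Omega_t$. An integration by parts then gives
\[
\langle-2Q^2z-Q^2\bar z,\mathcal Dz\rangle=\mathcal F+O(C_R\,o(1)\ell^2).
\]

The only remaining term is $\langle-|z|^2z,\mathcal Dz\rangle=-\frac12\int\Delta\phi\,|z|^4$.

\emph{Step 4: the nonlinearity in $\Omega_t$.} Here $\Delta\phi\le3/q$. Let $r=|y-y_*|$, and let $z_0(r)$ be the mean of $z$ over the sphere $\mathbb S_r$ about $y_*$. The Gagliardo--Nirenberg inequality on the sphere and the trace inequality give
\[
\int_{\mathbb S_r}|z-z_0|^4\lesssim\int_{\mathbb S_r}|z|^2\int_{\mathbb S_r}|\nabla^\perp z|^2\lesssim\eps^2\int_{\mathbb S_r}|\nabla^\perp z|^2.
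\]
So the contribution of $z-z_0$ is absorbed by the left-hand side. For $z_0$, we use
\[
\sup_{r\ge1}\frac{|z_0|^2}r\lesssim\int_1^\infty|z_0'|^2+\frac{|z_0|^2}{r^2}\,dr\le C_R\ell^2.
\]
Together with Sobolev embedding on $\{r\le1\}$, this gives $\int|z_0|^4/q\,dy\le C_R\eps^2\ell^2$.

\emph{Step 5: the nonlinearity outside $\Omega_t$.} Here $|\Delta\phi|\le C_R/t$, and $\Delta\phi$ vanishes outside
\[
\Omega_t'=\{|x|\ge c_Rt,\ |x-X(t)|\ge\tfrac12c_Rt\}.
\]
Consider a window $[t_0,t_1]\subset[T,T^*]$ with $t_1-t_0\le t_0^{1/2}$. Choose a cutoff $\chi(x)$ with $|\nabla^k\chi|\le C_Rt_0^{-k}$ that equals $1$ on each $\Omega_t'$, $t\in[t_0,t_1]$. We may take its support at distance at least $c_Rt_0/8$ from $0$ and from each $X(t)$. Let $f=e^{i(t-t_0)U(x)}\chi w$. Since $\omega$ is monotone and integrable, $\omega(r)\lesssim1/r$. Hence \eqref{weq}, \eqref{H2}, and \eqref{G1} give
\[
\|(i\partial_t+\Delta)f+|w|^2f\|_{L^2}\le C_Rt_0^{-1/2}.
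\]
The endpoint Strichartz estimate on the window yields
\[
\|f\|_{L^2_tL^6}\le C_R+C\|w\|^2_{L^\infty_tL^3}\|f\|_{L^2_tL^6},
\]
so $\|f\|_{L^2_tL^6}\le C_R$. Therefore
\[
\int_{t_0}^{t_1}\!\!\int_{\Omega_t'}|w|^4\le\|f\|_{L^2_tL^6}^2\|w\|_{L^\infty_tL^3}^2\le C_RZ_1^2.
\]
Multiplying by $C_R/t_0$ and summing over consecutive windows gives a total of at most $C_RT^{-1/2}Z_1^2\le C_R\cE$.
\end{proof}

\begin{lemma}\label{L:led}
If $\eps$ is small, then $I^2\lesssim\cE$.
\end{lemma}

\begin{proof}
Let $z_\odd$ be the odd part of $z$ in $y$, and let $\mathbb B=\{|y|\le2R\}$. Set
\[
J=\|\psi z\|_{L^2_{t,y}},\qquad J_\odd=\|\psi z_\odd\|_{L^2_{t,y}},\qquad I_R^2=\int\!\!\int_{\mathbb B}\frac{|\nabla z|^2}R+\frac{|z|^2}{R^3}\,dy\,dt.
\]

First take $y_*=0$, so that $\nabla h=(1+R^{-1})e+y/q$. Since $\nabla(Q^2)$ is odd,
\[
\|\mathcal F\|_{L^1_t}\lesssim JJ_\odd+\rho^{-1}J^2.
\]
We use Lemma~\ref{L:mor} in two ways. We multiply it by $\rho^{-1}$ and sum over dyadic $\rho$, noting that the part of $\ell^2$ outside $\Omega_t$ is at most $C_Rt^{-2}Z_1^2$. We also take $\rho=R$. The results are
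\begin{equation}\label{l1}
I^2\lesssim J^2+C_R\cE,\qquad I_R^2\lesssim JJ_\odd+R^{-1}J^2+C_R\cE.
\end{equation}

Next take $\rho=1$ and $y_*=3Re$ or $4Re$. Now $|\nabla h(y)|\lesssim R^{-1}\langle y\rangle$, so $\|\mathcal F\|_{L^1_t}\lesssim R^{-1}J^2$. Let $y'$ be the component of $y$ orthogonal to $e$. At a point $y\in\mathbb B$, the directions to the two centers make an angle whose sine is at least $|y'|/(30R)$. Hence the two angular gradients together control $R^{-1}|y'||\nabla z|$, and Lemma~\ref{L:mor} gives
\begin{equation}\label{l2}
R^{-3}\int\!\!\int_{\mathbb B}|y'|^2|\nabla z|^2\,dy\,dt\lesssim R^{-1}J^2+C_R\cE.
\end{equation}

Let $\chi_R=\chi(\cdot/R)$ be a radial cutoff that equals $1$ for $|y|\le R$ and is supported in $\mathbb B$. By \eqref{zeq2}, $\chi_Rz$ solves the equation of Lemma~\ref{L:smooth} with
\[
F_1=-i[\Delta,\chi_R]z,\qquad F_2=-i\chi_R(\mathcal Hz+G_1),\qquad\|F_2\|_{L^{6/5}}\le C_R(\eps\ell+\nu).
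\]
Write $z=P\chi_Rz+P(1-\chi_R)z+(1-P)z$. We have $\|\psi(1-\chi_R)z\|_{L^2}\lesssim R^{-1}\ell$, and the last term is controlled by \eqref{Abd} and \eqref{Aint}. Thus
\begin{equation}\label{l3}
J^2\lesssim R^{-4}\|\nabla z\|_{L^1_y(\mathbb B;L^2_t)}^2+R^{-6}\|z\|_{L^1_y(\mathbb B;L^2_t)}^2+R^{-2}I^2+C_R\cE.
\end{equation}
By Cauchy--Schwarz, the first two terms are $O(I_R^2)$.

The same argument applies to odd parts. As $z_\odd$ has mean zero on $\mathbb B$, the $L^1$ Poincar\'e inequality bounds the second term by the first. We obtain
\[
J_\odd^2\lesssim R^{-4}\|\nabla z\|^2_{L^1_y(\mathbb B;L^2_t)}+R^{-2}I^2+C_R\cE.
\]
Split $\mathbb B$ at $|y'|=R^{3/4}$. The inner tube has volume $O(R^{5/2})$, and outside it we use \eqref{l2}. By Cauchy--Schwarz and then \eqref{l1},
\[
J_\odd^2\lesssim R^{-1/2}(I_R^2+J^2)+R^{-2}I^2+C_R\cE\lesssim R^{-1/2}J^2+C_R\cE.
\]
Inserting this and \eqref{l1} into \eqref{l3} yields $J^2\lesssim R^{-1/4}J^2+C_R\cE$. We fix $R$ large enough to absorb the first term, and conclude by \eqref{l1}.
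\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main}]
We continue with the finite interval $[T,T^*]$. Write $S=S_p$. Then $\partial_tS=\T_p\sum_kc_k\Phi_k^\beta$ with real coefficients $c_k=O(1)$. Recall that $E'(S)=i\partial_tS+\T_pG_0$. By \eqref{orth}, \eqref{Vt}, and \eqref{mbd},
\[
\tfrac d{dt}E(S)=\sum_kc_k\langle G_0,\Phi_k^\beta\rangle=O(\ell^2+\nu^2),\qquad\langle E'(S),w\rangle=\langle\tilde VQ_\beta,z\rangle=O(\nu\ell).
\]
On the other hand,
\[
E(u)=E(S)+\langle E'(S),w\rangle+\tfrac12\int|\nabla w|^2+V|w|^2\,dx+O(\|w\|_{L^2}^2+\|w\|_{H^1}^3).
\]
Comparing the times $t$ and $T^*$ and using \eqref{form}, we get
\begin{equation}\label{energy}
Z_1^2\lesssim Z_0^2+I^2+D^2.
\end{equation}

Next, $\mathcal H$ is complex-linear and symmetric, so it does not contribute to the derivative of $\|z\|_{L^2}^2$. By \eqref{zeq2} and \eqref{Ncons},
\[
\tfrac d{dt}N(z)=2\langle\mathcal Hz,iKz\rangle+2\langle G_1,i(z+Kz)\rangle.
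\]
This is $O(\eps\ell^2+\nu\ell)$ by \eqref{Kbd}, \eqref{G1}, and \eqref{Hbd}. Integrate from $T^*$, and use $N(z)\sim\|Pz\|_{L^2}^2$ together with \eqref{Abd} and \eqref{Aint}. We find
\begin{equation}\label{mass}
Z_0^2\lesssim D^2+DI+\eps I^2.
\end{equation}

Lemma~\ref{L:led} and \eqref{energy} give $Z_1^2+I^2\lesssim Z_0^2+D^2$. By \eqref{mass}, therefore,
\[
Z_1+I\lesssim D.
\]
If $z(T^*)\in\R Y^-$, then $\|z(T^*)\|_{H^1}\lesssim|A^-(T^*)|$, which is bounded by \eqref{Aint}. In the other case of the proposition, we let $T^*\to\infty$. In either case we may replace $T$ by any later time $t$, and we obtain
\[
\|z(t)\|_{H^1}+\|\ell\|_{L^2(t,T^*)}\lesssim|A^-(t)|+\Sigma(t).
\]
With \eqref{Abd}, this gives \eqref{trans}. Since $\Sigma(s)\le e^{\lambda(t-s)/4}\Sigma(t)$ for $s\le t$, Gronwall's inequality gives \eqref{main}. Finally, \eqref{mint} follows from \eqref{mbd} and \eqref{main} by Fubini's theorem.
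\end{proof}

\section{Main construction}\label{S:con}

In the first two propositions we assume \eqref{H1} and fix a classical path $p_*$. We set
\[
W(t)=S_{p_*(t)},\qquad b(u;t)=\langle i(u(t)-W(t)),\T_{p_*(t)}Y^+\rangle.
\]
Suppose that $u$ is as in Proposition~\ref{P:main}, that $T$ is large, and that $p-p_*$ vanishes at $T^*$ (or tends to zero). Then Lemma~\ref{L:ode}(i) and \eqref{mint} give
\begin{equation}\label{track}
|p(t)-p_*(t)|\lesssim e^{-\lambda(t-T)}|A^-(T)|^2+\Theta(t),
\end{equation}
and hence
\begin{equation}\label{track2}
\|u(t)-W(t)\|_{H^1}\lesssim e^{-\lambda(t-T)/2}|A^-(T)|+\Theta(t).
\end{equation}

\begin{proposition}\label{P:exist}
Let $r>0$ be small, and let $T$ be large depending on $r$. For each $|b_0|\le r/2$ there is a solution on $[T,\infty)$ with $b(u;T)=b_0$ and
\begin{equation}\label{exbd}
\|u(t)-W(t)\|_{H^1}\lesssim re^{-\lambda(t-T)/2}+\Theta(t).
\end{equation}
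\end{proposition}

\begin{proof}
Fix $T^*>T$. For $|a|\le r$, let $u^a$ be the solution with
\[
u^a(T^*)=\T_{p_*(T^*)}[Q+aY^-].
\]
Since $\langle iY^-,\Phi_k^1\rangle=0$, we have $p(T^*)=p_*(T^*)$ and $A^-(T^*)=a$. Let $\tau(a)$ be the infimum of those $t\in[T,T^*]$ for which $u^a$ exists, is $\eps_1$-close, and satisfies $|A^-|\le r$ on $[t,T^*]$.

By \eqref{main} and \eqref{track}, $u^a$ is $\frac12\eps_1$-close on $[\tau(a),T^*]$. Hence either $\tau(a)=T$ or $|A^-(\tau(a))|=r$. By \eqref{trans}, $\frac d{dt}|A^-|<0$ at any time in this interval at which $|A^-|=r$. So $|A^-|<r$ on $(\tau(a),T^*]$, and any exit is transversal. By continuous dependence, $\tau$ is continuous, and $\tau(\pm r)=T^*$.

The continuous function $a\mapsto b(u^a;\tau(a))$ equals $\pm r$ at $a=\pm r$, so it takes the value $b_0$. For such an $a$, \eqref{track} gives
\[
|A^-(\tau(a))|\le|b_0|+C(r^2+\Theta(T))<r.
\]
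Thus $\tau(a)=T$, and \eqref{track2} gives \eqref{exbd} on $[T,T^*]$.

Now let $T^*\to\infty$ along a sequence. The solutions are bounded in $L^\infty_tH^1$, and their time derivatives are bounded in $L^\infty_tH^{-1}$. Along a subsequence they converge, for every $t$, weakly in $H^1$ and strongly in $L^4_{\rm loc}$. The limit is a distributional solution in $L^\infty_tH^1$, hence a solution by Proposition~\ref{P:lwp}. Both $b(u;T)=b_0$ and \eqref{exbd} pass to the weak limit.
\end{proof}

\begin{proposition}\label{P:uniq}
There are $r_1>0$ and $T_1$ with the following property. Let $T\ge T_1$, and let $u_1,u_2$ be solutions on $[T,\infty)$ such that $\|u_j(t)-W(t)\|_{H^1}$ is at most $r_1$ and tends to zero. Set $[b](t)=b(u_1;t)-b(u_2;t)$. Then
\[
\|u_1(t)-u_2(t)\|_{L^2}\sim|[b](t)|\qtq{for}t\ge T,
\]
and $\lim_{t\to\infty}e^{\lambda t}[b](t)=\vartheta e^{\lambda T}[b](T)$ for some $\vartheta\in[\frac12,2]$.
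\end{proposition}

\begin{proof}
In this proof $o(1)$ refers to $r_1\to0$ and $T\to\infty$. We decompose each $u_j$ as in \eqref{orth}, so that $p_j-p_*\to0$. Let
\[
d(t)=r_1e^{-\lambda(t-T)/2}+\Sigma(t),\qquad d_1(t)=r_1e^{-\lambda(t-T)/2}+\int_t^\infty\nu.
\]
By \eqref{main} and \eqref{mbd},
\[
\|z_j(t)\|_{H^1}+\|\ell_j\|_{L^2(t,\infty)}\lesssim d(t)\lesssim d_1(t),\qquad|\beta_j-1|+|m[p_j]|\lesssim d_1(t).
\]
Also, $\sum_{k\ge0}d_1(T+k)=o(1)$ by \eqref{H1}. Write $[p]=p_1-p_2$, $[m]=m[p_1]-m[p_2]$, and $[w]=w_1-w_2$. Put
\[
n(t)=|[p]|+\|[w]\|_{L^2}+\|[w]\|_{L^4},\qquad\Gamma(t)=\sup_{s\ge t}\bigl(|[p](s)|+\|[w](s)\|_{L^2}\bigr).
\]
Since $\|S_{p_1}-S_{p_2}\|_{L^2\cap L^4}\lesssim|[p]|$, \eqref{diffS} gives
\begin{equation}\label{nbd}
\|n\|_{L^{8/3}(t,t+1)}\lesssim\Gamma(t).
\end{equation}

\emph{Step 1: the parameters.} In the variable $x$, the system \eqref{modeq} reads $\mathbf M(p,w)m=\mathbf f(p,w)$. After an integration by parts, $\mathbf M$ is seen to be Lipschitz in $(p,w)\in\R^8\times L^2$, and it has a bounded inverse. The right-hand side is
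\[
\mathbf f_k=\langle2S_p|w|^2+\bar S_pw^2+|w|^2w-\tilde V(S_p+w),\T_p\Phi_k^\beta\rangle.
\]
At fixed $x$, the $p$-derivatives of $S_p$ and $\T_p\Phi_k^\beta$ are $O(\psi^4)$, and $|\partial_X\tilde V|\le\nu|y|$. Using the $L^{4/3}$ bound in \eqref{Vt} and $|m[p_2]|\lesssim\ell_2+\nu$, we obtain
\begin{equation}\label{dm}
|[m]|\lesssim(\ell_1+\ell_2+\nu)\,n.
\end{equation}
Apply Lemma~\ref{L:ode}(i), and split the integral at the times $t_j=T+2^j-1$. By Cauchy--Schwarz and \eqref{nbd},
\[
\sup_{t\ge T}|[p]|\lesssim\Gamma(T)\sum_{j\ge0}2^{3j/2}d(t_j).
\]
Since $\Sigma(t_j)\le\sum_{k\ge j}2^{k/2}\nu(t_k)$, the sum is $O(r_1+\sum_k4^k\nu(t_k))=O(r_1+\Theta(T))$. Thus
\begin{equation}\label{dp}
\sup_{t\ge T}|[p]|\le o(1)\Gamma(T).
\end{equation}

\emph{Step 2: the remainder.} Let $f=\T_{p_1}^{-1}[w]$. Subtract the two equations \eqref{weq}, using
\[
\T_pG=-2|S_p|^2w-S_p^2\bar w-2S_p|w|^2-\bar S_pw^2+\T_pG_0.
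\]
With $\cV$ and $m$ now referring to $u_1$, this gives
\[
i\partial_tf=L_1f+(\cV-1+im_2\cdot\nabla)f+F,\qquad\|F\|_{L^{4/3}}\lesssim d_1n.
\]
Indeed, the terms in $F$ are as follows.
\begin{itemize}
\item Replacing $Q_{\beta_1}$ by $Q$ costs $|\beta_1-1|n$.
\item The other differences of terms containing $w_1$ or $w_2$ cost $dn$.
\item The difference of the terms $\T_pG_0$ costs $|[m]|+(|m[p_2]|+\nu)|[p]|$, to which \eqref{dm} applies.
\end{itemize}

Let $A_f^\pm=\langle if,Y^\mp\rangle$. We compute as for $z$, now estimating the terms with $\tilde V$ by $\|\psi\tilde V\|_{L^{4/3}}\|f\|_{L^4}$ and the $L^\infty$ bound in \eqref{Kbd}. We get
\begin{equation}\label{df}
|\tfrac d{dt}N(f)|\lesssim d_1n^2,\qquad|\dot A_f^\pm\mp\lambda A_f^\pm|\lesssim d_1n.
\end{equation}
As $f\to0$ in $L^2$, it follows from \eqref{nbd} that for $t\ge T$,
\[
\|Pf\|_{L^2}+|A_f^+|\le o(1)\Gamma(T),\qquad|A_f^-|\le|A_f^-(T)|+o(1)\Gamma(T).
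\]
The orthogonality conditions for $u_1$ and $u_2$ give
\[
\langle if,\Phi_k^{\beta_1}\rangle=-\langle iw_2,\T_{p_1}\Phi_k^{\beta_1}-\T_{p_2}\Phi_k^{\beta_2}\rangle=O(d\,|[p]|),
\]
so $|\langle if,\Phi_k^1\rangle|\le o(1)\Gamma(T)$. Combining these bounds with \eqref{dp} yields $\Gamma(T)\lesssim|A_f^-(T)|$. Moreover,
\[
[b](T)=A_f^-(T)+O\bigl(|[p](T)|+|p_1(T)-p_*(T)|\,\Gamma(T)\bigr)=(1+o(1))A_f^-(T).
\]

\emph{Step 3: conclusion.} The argument applies with any $t\ge T$ in place of $T$, and $r_1$ may be taken arbitrarily small when $t$ is large. Hence $[b](t)/A_f^-(t)\to1$ unless $u_1=u_2$, and
\[
\|u_1(t)-u_2(t)\|_{L^2}\lesssim\Gamma(t)\lesssim|[b](t)|\lesssim\|u_1(t)-u_2(t)\|_{L^2}.
\]
By \eqref{df} and \eqref{nbd}, for $0\le s\le1$,
\[
|e^{\lambda s}A_f^-(t+s)-A_f^-(t)|\lesssim d_1(t)|A_f^-(t)|.
\]
Since $\sum_kd_1(T+k)=o(1)$, the function $e^{\lambda t}A_f^-(t)$ converges to $(1+o(1))e^{\lambda T}A_f^-(T)$. This proves the last claim.
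\end{proof}

Without \eqref{H1} we cannot prescribe the trajectory, and we shoot for the position as well.

\begin{proposition}\label{P:weak}
Under \eqref{H0} and \eqref{H2}, some solution satisfies \eqref{orbit} with $|X(t)|\to\infty$.
\end{proposition}

\begin{proof}
Let $r$ be small, $T$ large, and $T^*>T$. For $(a,v_0)$ in $\mathcal K=\{|a|\le r,\ |v_0|\le r\}\subset\R^{1+3}$, prescribe
\[
p(T^*)=(0,(2\xi+v_0)T^*,\xi,1),\qquad z(T^*)=aY^-.
\]
Put $v(t)=X(t)/t-2\xi$. Define $\tau$ as in Proposition~\ref{P:exist}, with the condition $(A^-,v)\in\mathcal K$ in place of $|A^-|\le r$. On $[\tau,T^*]$, \eqref{main} and \eqref{mbd} give $\|z\|_{H^1}\lesssim r$ and
\begin{equation}\label{weakbd}
|\beta-1|+|\eta-\xi|+|m_2|\lesssim|A^-(\tau)|^2+\int_t^\infty\nu(s)+\omega(|\xi|s)\,ds.
\end{equation}
So the solution stays $\frac12\eps_1$-close. Since $t\dot v=-v+2(\eta-\xi)+m_2$, we have $\frac d{dt}|v|<0$ when $|v|=r$. By \eqref{trans}, $\frac d{dt}|A^-|<0$ when $|A^-|=r$.

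Thus $(a,v_0)\mapsto(A^-,v)(\tau)$ is a continuous map of $\mathcal K$ to itself that fixes $\partial\mathcal K$ pointwise. By Brouwer's theorem it takes the value $0$. For such data, $\tau=T$ and $A^-(T)=0$. By \eqref{main} and \eqref{weakbd}, the quantity $\|z\|_{H^1}+|\beta-1|+|\eta-\xi|$ is then bounded by a function of $t$ that tends to zero and is independent of $T^*$.

Pass to a weak limit as $T^*\to\infty$, as before. For each fixed $t$, the parameters $e^{i\gamma(t)}$ and $X(t)$ converge along a further subsequence, with $|X(t)-2t\xi|\le rt$. Weak lower semicontinuity of the norm gives \eqref{orbit}.
\end{proof}

\section{Proof of the main results}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) Let $u_0$ be a solution given by Proposition~\ref{P:exist}. For any solution $u$ converging to $W$, Proposition~\ref{P:uniq} applies for large $T$, so we may define
\[
\theta(u)=\lim_{t\to\infty}e^{\lambda t}\bigl(b(u;t)-b(u_0;t)\bigr).
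\]
The same proposition shows that $\theta$ is injective and that \eqref{family} holds.

To see that $\theta$ is onto $\R$, fix $r$ small compared to $r_1$, and let $T$ be large. Let $u_{T,b_0}$ be the solutions from Proposition~\ref{P:exist}. By Proposition~\ref{P:uniq}, the map $b_0\mapsto\theta(u_{T,b_0})$ is Lipschitz, and
\[
\pm\theta(u_{T,\pm r/2})\ge\tfrac12e^{\lambda T}\bigl(\tfrac r2-|b(u_0;T)|\bigr).
\]
The right-hand side tends to infinity with $T$, so $\theta$ takes every real value. The rate \eqref{rate} follows from \eqref{track2} and \eqref{nu}.

(ii) For large $t$, we have the decomposition \eqref{orth} with $\|z\|_{H^1}\to0$ and $(\beta,\eta)\to(1,\xi)$. The system \eqref{modeq} holds wherever $X$ may be. By \eqref{form}, it gives $m=O(1)$, and its right-hand side tends to zero. Since $\tilde V$ is real,
\[
\langle G_0,iy_jQ_\beta\rangle=-\tfrac12M(Q_\beta)(m_2)_j.
\]
Hence $m_2\to0$, and so $X(t)/t\to2\xi$. Thus $u$ is $\eps_1$-close on some interval $[T,\infty)$. By \eqref{mint} and Lemma~\ref{L:ode}(ii), $p-p_*\to0$ for a classical path $p_*$. Therefore $\|u-S_{p_*}\|_{H^1}\to0$.
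\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that \eqref{conv} holds with $\xi=0$. Then $u(2\pi n+t)\to e^{it}Q$ in $H^1$, locally uniformly in $t$. So $e^{it}Q$ solves \eqref{NLS}, which forces $V\equiv0$.

Now let $\xi\ne0$. We have $W_0=S_{p_0}$, where $p_0(t)=((1+|\xi|^2)t,2t\xi,\xi,1)$. If \eqref{conv} holds, then Theorem~\ref{T2}(ii) gives a classical path with $X_*-2t\xi\to0$. Hence the integral in time of
\[
\eta_*(t)-\xi=\int_t^\infty\nabla U(X_*(s))\,ds=\int_t^\infty\nabla U(2s\xi)\,ds+O\Bigl(\int_t^\infty\nu\Bigr)
\]
converges. The error term is integrable by \eqref{H1}, so \eqref{crit} holds.

Conversely, assume \eqref{crit}. For large $t$, solve
\[
Z(t)=-2\int_t^\infty\!\!\int_s^\infty\nabla U(2\tau\xi+Z(\tau))\,d\tau\,ds
\]
by contraction in the unit ball of $L^\infty$. Then $Z\to0$, and $X_*=2t\xi+Z$ solves Newton's equations with $\eta_*\to\xi$. Since $|\eta_*|^2+U(X_*)$ is constant, it equals $|\xi|^2$. Therefore
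\[
\dot\gamma_*-(1+|\xi|^2)=-2U(X_*)=4\xi\cdot\int_t^\infty\nabla U(2s\xi)\,ds+O(\omega(|\xi|t)).
\]
The integral of this function converges by \eqref{crit}. We may thus choose $\gamma_*$ so that $p_*-p_0\to0$. Then \eqref{conv} is equivalent to $\|u-S_{p_*}\|_{H^1}\to0$, and Theorem~\ref{T2}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Part (ii) is Proposition~\ref{P:weak}. For (i), replace $\sigma$ by $\min\{\sigma,r^{-2}\}$. The integral of $r\sigma$ still diverges, since $\sum_k\min\{4^k\sigma(2^k),1\}=\infty$. After a rotation, $\xi=|\xi|(1,0,0)$. Define
\[
V(x)=\sigma(1+|x_1|)\,\mathbf 1_{[1/4,1/2]^2}(x_2,x_3).
\]
Then $0\le V(x)\le\sigma(|x|)$, and \eqref{H0} and \eqref{H2} hold with $U=0$.

Suppose that \eqref{conv} holds. Then $X(t)-2t\xi\to0$, and Proposition~\ref{P:main} applies on some interval $[T,\infty)$. Since $t\nu^2$ is integrable, \eqref{main} and \eqref{mbd} give
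\[
\int^\infty t(\ell^2+\nu^2)+|m|\,dt<\infty.
\]
Let $X_2$ and $\eta_2$ be the second coordinates of $X$ and $\eta$. The second bound in \eqref{mbd}, with $\Phi_k^\beta=\partial_2Q_\beta$, reads
\[
M(Q_\beta)\,\dot\eta_2=\int V(X+y)\,\partial_2(Q_\beta^2)\,dy+O(\ell^2+\nu^2).
\]
For large $t$, we have $y_2\ge\frac18$ on the support of the integrand, and $\partial_2(Q_\beta^2)<0$ there. Keeping only the region $|y_1|\le1$, we see that the integral is at most $-c\,\sigma(2|\xi|t+3)$. As $\eta_2\to0$,
\[
\eta_2(t)\ge c\int_t^\infty\sigma(2|\xi|s+3)\,ds-C\int_t^\infty\ell^2+\nu^2\,ds.
\]
The last term is integrable in $t$, while the first is not. Since $|\dot X_2-2\eta_2|\le|m|$, it follows that $X_2(t)\to+\infty$. This contradicts $X(t)-2t\xi\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW} A. H. Ardila, Z. Ma, and Y. Wang, \emph{Blow-up or grow-up for the focusing 3D cubic NLS with a repulsive inverse-power potential at the mass--energy threshold}, arXiv:2609.13750.

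\bibitem{BLM} L. Baker, X. Li, and J. Murphy, \emph{Approximate traveling waves for the focusing NLS with an external potential}, arXiv:2608.03915.

\bibitem{BPST} N. Burq, F. Planchon, J. Stalker, and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential}, J. Funct. Anal. 203 (2003).

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.

\bibitem{Combet} V. Combet, \emph{Multi-existence of multi-solitons for the supercritical nonlinear Schr\"odinger equation in one dimension}, arXiv:1008.4613.

\bibitem{CHS} O. Costin, M. Huang, and W. Schlag, \emph{On the spectral properties of $L_\pm$ in three dimensions}, Nonlinearity 25 (2012).

\bibitem{CF} R. C\^ote and X. Friederich, \emph{On smoothness and uniqueness of multi-solitons of the non-linear Schr\"odinger equations}, arXiv:2006.10987.

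\bibitem{CMM} R. C\^ote, Y. Martel, and F. Merle, \emph{Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations}, Rev. Mat. Iberoam. 27 (2011).

\bibitem{CM} S. Cuccagna and M. Maeda, \emph{On weak interaction between a ground state and a non-trapping potential}, J. Differential Equations 256 (2014).

\bibitem{DR} T. Duyckaerts and S. Roudenko, \emph{Threshold solutions for the focusing 3D cubic Schr\"odinger equation}, Rev. Mat. Iberoam. 26 (2010).

\bibitem{ES} M. B. Erdo\u{g}an and W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in the presence of a resonance and/or an eigenvalue at zero energy in dimension three: II}, J. Anal. Math. 99 (2006); arXiv:math/0504585.

\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, \emph{Solitary wave dynamics in an external potential}, Comm. Math. Phys. 250 (2004).

\bibitem{Graf} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990).

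\bibitem{Hong} Y. Hong, \emph{Scattering for a nonlinear Schr\"odinger equation with a potential}, Commun. Pure Appl. Anal. 15 (2016).

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{KMVZ} R. Killip, J. Murphy, M. Visan, and J. Zheng, \emph{The focusing cubic NLS with inverse-square potential in three space dimensions}, Differential Integral Equations 30 (2017).

\bibitem{Kim} T. Kim, \emph{Absence of non-threshold embedded eigenvalues for nonlinear Schr\"odinger equations}, arXiv:2610.26111.

\bibitem{Laf} D. Lafontaine, \emph{About the wave equation outside two strictly convex obstacles}, Comm. Partial Differential Equations 47 (2022).

\bibitem{Lan} O. Landoulsi, \emph{Construction of a solitary wave solution of the nonlinear focusing Schr\"odinger equation outside a strictly convex obstacle in the $L^2$-supercritical case}, Discrete Contin. Dyn. Syst. 41 (2021).

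\bibitem{LY1} D. Li and K. Yang, \emph{On the gap property of a linearized NLS operator}, arXiv:2110.14393.

\bibitem{LY2} D. Li and K. Yang, \emph{The linearized cubic NLS has no embedded eigenvalue}, preprint.

\bibitem{MM} Y. Martel and F. Merle, \emph{Multi solitary waves for nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006).

\bibitem{MS} J. L. Marzuola and G. Simpson, \emph{Spectral analysis for matrix Hamiltonian operators}, Nonlinearity 24 (2011).

\bibitem{MMZ} C. Miao, J. Murphy, and J. Zheng, \emph{Threshold scattering for the focusing NLS with a repulsive potential}, Indiana Univ. Math. J. 72 (2023).

\bibitem{NR} I. Naumkin and P. Rapha\"el, \emph{On travelling waves of the non linear Schr\"odinger equation escaping a potential well}, arXiv:1810.13031.

\bibitem{OSY} N. Okazawa, T. Suzuki, and T. Yokota, \emph{Energy methods for abstract nonlinear Schr\"odinger equations}, Evol. Equ. Control Theory 1 (2012).

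\bibitem{Sch} W. Schlag, \emph{Stable manifolds for an orbitally unstable nonlinear Schr\"odinger equation}, Ann. of Math. 169 (2009).

\bibitem{Wei} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985).

\end{thebibliography}

\end{document}
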